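\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sm}{\mathscr{S}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\fy}{\varphi}
\newcommand{\uf}{\underline{\varphi}}
\newcommand{\na}{\nabla}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\LR}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
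\DeclareMathOperator{\dv}{div}

\title[The critical wave equation above the ground state]{A short proof of the global dynamics of the nonradial energy-critical wave equation above the ground state energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krieger, Nakanishi and Schlag on nonradial solutions of the focusing energy-critical wave equation with energy at most slightly above that of the ground state. The one-pass theorem is reduced to a bound on the return time, which follows from a virial identity. Scattering follows from the sharp Sobolev inequality on the sphere, applied in self-similar variables, and an induction on the energy. The proof needs no modulation theory, ejection lemma, profile decomposition or Lorentz transform. It uses neither the Kenig--Merle theorem nor the classification of type II blow-up, and it applies in dimensions $3$, $4$ and $5$.
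\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\{3,4,5\}$. We study real-valued solutions of
\begin{equation}\label{NLW}
 \Box u:=\ddot u-\Delta u=f(u):=|u|^{p-1}u,\qquad p=2^*-1=\frac{d+2}{d-2},
\end{equation}
with $\vec u:=(u,\dot u)$ in the energy space $\HH:=\dot H^1(\R^d)\times L^2(\R^d)$. A general element of $\HH$ is written $\uf=(\fy_1,\fy_2)$, and $\LR{\cdot|\cdot}$ is the $L^2$ pairing. The flow conserves
\[
 E(\uf):=\int_{\R^d}e(\uf)\,dx,\qquad e(\uf):=\frac{\fy_2^2+|\na\fy_1|^2}{2}-\frac{|\fy_1|^{2^*}}{2^*}.
\]
Its symmetries include translations, time reversal and the scaling $u\mapsto\la^{d/2-1}u(\la t,\la x)$. The ground states are the static solutions $\pm W_{\la,c}$, where
\[
 W(x)=\Bigl[1+\frac{|x|^2}{d(d-2)}\Bigr]^{1-\frac d2},\qquad W_{\la,c}(x):=\la^{1-\frac d2}W\Bigl(\frac{x-c}{\la}\Bigr).
\]
We put $G:=\|\na W\|_2^2=\|W\|_{2^*}^{2^*}$ and $J(W):=E(W,0)=G/d$, as well as
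\[
 \Sm_0:=\{(W_{\la,c},0)\mid \la>0,\ c\in\R^d\},\qquad d_W(\uf):=\dist_\HH(\uf,\Sm_0\cup-\Sm_0).
\]

Kenig and Merle \cite{KM} determined the behavior of all solutions with $E<J(W)$, and Duyckaerts and Merle \cite{DM} studied the level $E=J(W)$. Following the work of Nakanishi and Schlag \cite{NS} on the Klein--Gordon equation, Krieger, Nakanishi and Schlag went on to the region
\[
 \HH^\e:=\{\uf\in\HH\mid E(\uf)<J(W)+\e^2\},
\]
first for radial data \cite{KNS1} and then in general \cite{KNS2}. Our purpose is to give a simpler proof of their main result \cite[Theorem 1.1]{KNS2}, which they obtained for $d=3,5$.

\begin{thm}\label{thm:main}
There are $\e_*,C>0$, depending only on $d$, such that for each $\e\in(0,\e_*]$ one can find an open set $\B\subset\HH$ with
\[
 \Sm_0\cup-\Sm_0\subset\B\subset\{d_W\le C\e\},
\]
a continuous map $\Sg:\HH^\e\setminus\B\to\{\pm1\}$ and a number $M<\I$ with the following properties. Given a solution $u$ in $\HH^\e$, split its maximal interval $I(u)$ into
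\[
 I_0(u):=\{t\mid\vec u(t)\in\B\},\qquad I_\pm(u):=\{t\mid \vec u(t)\notin\B,\ \Sg(\vec u(t))=\pm1\}.
\]
\begin{enumerate}
\item $I_0(u)$ is an interval, possibly empty. $I_+(u)$ is a union of at most two infinite intervals, and $I_-(u)$ of at most two finite ones.
\item $u$ scatters to $0$ as $t\to\pm\I$ exactly when $\pm t\in I_+(u)$ for all large $t>0$.
\item $\|u\|_{L^q(I_+(u)\times\R^d)}\le M$, where $q:=2(d+1)/(d-2)$.
\item For $\sigma_1,\sigma_2\in\{\pm\}$, let $A_{\sigma_1,\sigma_2}$ be the set of data in $\HH^\e$ for which all times in $I(u)$ near $\inf I(u)$ lie in $I_{\sigma_1}(u)$, and all those near $\sup I(u)$ lie in $I_{\sigma_2}(u)$. All four of these sets have interior points. Thus every combination of scattering and finite time blow-up in the two time directions occurs on an open set.
\end{enumerate}
\end{thm}

Here scattering to $0$ means that $\vec u(t)$ is asymptotic in $\HH$ to a free wave.

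The proof in \cite{KNS2} modulates the ground state, constructs a nonlinear distance function from the linearized operator, and establishes an ejection lemma. The one-pass theorem and the blow-up are obtained by dividing time into hyperbolic and variational intervals. For scattering, a critical element is built from the profile decomposition \cite{BaG}. The argument relies on the Lorentz transform, on the theorem of \cite{KM}, and on the classification of type II blow-up by Duyckaerts, Kenig and Merle \cite{DKM}, which is the source of the restriction to $d=3,5$. The combination of modulation, ejection and concentration compactness remains the standard approach to such results; see \cite{GN} for a recent example. We replace it by three observations.

First, a single number suffices to describe the position relative to the ground states, namely
\[
 \ga(\uf):=\|\na\fy_1\|_2^2-G.
\]
We take $\Sg=-\sign\ga$, and we obtain $\B$ from $\{|\ga|<\e\}\cap\HH^\e$ by adding all orbit segments that begin and end in that set. Then $I_0(u)$ is an interval by definition, and the task is to show that $\B$ is thin.

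Second, the virial identity shows that a solution which returns to the ground states does so within a time comparable to their scale. On such a time interval, Lipschitz dependence on the data keeps it close to one fixed ground state. This is the whole proof of the one-pass theorem.

Third, in self-similar variables a forward global solution solves a damped wave equation. The energy of that equation starts at $E(\vec u)$, and its static part is the Yamabe functional of the sphere, whose threshold is again $J(W)$. The usual multiplier argument for damped waves therefore shows that $\|u(t)\|_{2^*}\to0$ if $E\le J(W)$ and $\ga$ stays below a negative constant. No compactness of the orbit is needed. An induction on the energy then gives the uniform bound, and it covers the energies below $J(W)$ on the way.

Several ingredients are borrowed. The use of $\ga$, together with a localized virial identity whose error vanishes on $W$, comes from \cite{DM}. Proving a one-pass theorem by a virial identity is the idea of \cite{NS}, and the local energy is used to control the center in \cite{KM,DM,KNS2}. The blow-up proof is Levine's concavity argument \cite{Le} with the conical cutoff of \cite{KNS1,KNS2}. Monotone energies in self-similar variables go back to Antonini and Merle \cite{AM}. The weight we use appears in \cite[Section 6]{KM}, where it is followed by a unique continuation argument, and a related formula gives the Morawetz estimate of \cite{DJKM}. The induction on energy is due to Bourgain \cite{Bo} and was adapted to defocusing wave equations by Nakanishi \cite{Na} and Tao \cite{Tao}. Lemma \ref{lem:bubble} and the choice of the most concentrated bubble follow \cite{Tao}.

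What we quote is the local Cauchy theory of Section \ref{ss:cauchy} and some classical static facts: the Sobolev inequalities \eqref{Sob}, \eqref{BE}, \eqref{GMO} and \eqref{sphere}, the Brezis--Lieb lemma, and the positivity of the lowest eigenfunction of a Schr\"odinger operator. Our argument does not give the exponential ejection rate of \cite{KNS2}, nor the description of $\B$ as a sublevel set of a distance function. Neither is part of the theorem.

\section{The basic setup}

Implicit constants depend only on $d$ unless we say otherwise. We write $\ga(t)$ for $\ga(\vec u(t))$ when the solution is clear.

\subsection{The Cauchy problem}\label{ss:cauchy}
Let $S(I):=L^p(I;L^{2p})$ and $X(I):=L^{9/4}(I;L^b)$, where $\frac49+\frac db=\frac{d-2}2$. The Strichartz estimate \cite{GV} reads
\begin{equation}\label{Str}
 \|\vec v\|_{L^\I(I;\HH)}+\|v\|_{S(I)}+\|v\|_{X(I)}\lec\|\vec v(t_0)\|_\HH+\|\Box v\|_{L^1(I;L^2)},\qquad t_0\in I.
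\end{equation}
Note that $\|f(u)\|_{L^1(I;L^2)}=\|u\|_{S(I)}^p$. The norms $S$, $E$ and $\ga$ are scale invariant.

A solution of \eqref{NLW} on $I$ is required to satisfy $\vec u\in C(I;\HH)$ and $u\in S(I')$ for all compact $I'\subset I$. We use the following standard facts; see \cite{SS} and \cite[Section 2]{KM}. All data in $\HH$ give rise to a unique maximal solution, which depends continuously on the data on compact time intervals and conserves $E$. If $\|u\|_{S(t_0,\,\sup I(u))}<\I$, then $\sup I(u)=\I$ and $u$ scatters. Free waves in $\HH$ tend to $0$ in $L^{2^*}$. Two solutions whose data at $t=0$ agree for $|x|>R$ agree for $|x|>R+|t|$. The multiplier identities below are justified by mollifying in $x$, since the source terms are locally in $L^1_tL^2_x$.

We also need the usual perturbation lemma.

\begin{lem}\label{lem:pert}
Let $\vec v\in C(I;\HH)$ with $\|v\|_{S(I)}\le A$, and let $t_0\in I$. Let $u$ be a maximal solution defined at $t_0$, and let $z$ be the free wave with $\vec z(t_0)=\vec u(t_0)-\vec v(t_0)$. If
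\[
 \eta:=\|z\|_{S(I)}+\|\Box v-f(v)\|_{L^1(I;L^2)}
\]
is small enough in terms of $A$, then $I\subset I(u)$ and
\[
 \|u-v\|_{S(I)}+\|\vec u-\vec v-\vec z\|_{L^\I(I;\HH)}\le C(A)\eta .
\]
\end{lem}

\begin{proof}
Put $r=u-v$. For $t>t_0$ in $I\cap I(u)$, \eqref{Str} applied to $r-z$ gives
\[
 \|r\|_{S(t_0,t)}+\|\vec r-\vec z\|_{L^\I((t_0,t);\HH)}\lec\eta+\int_{t_0}^t(\|v\|_{2p}+\|r\|_{2p})^{p-1}\|r\|_{2p}\,dt' .
\]
Cut $I$ into $O(1+A^p)$ intervals on which the $S$ norm of $v$ is below a small absolute constant, and run a continuity argument on each in turn. The times $t<t_0$ are treated in the same way.
\end{proof}

\subsection{The exterior of a light cone}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\I,1]$ and $\chi=0$ on $[2,\I)$. Let $\Pi_R$ be multiplication by $1-\chi(2|x|/R)$. By Hardy's inequality, $\Pi_R$ is bounded on $\HH$ uniformly in $R$, and it tends strongly to $0$ as $R\to\I$. Also
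\[
 \|\uf\|_{>R}:=\bigl\||\na\fy_1|+|\fy_1|/|x|+|\fy_2|\bigr\|_{L^2(|x|>R)}+\|\fy_1\|_{L^{2^*}(|x|>R)}\lec\|\uf\|_\HH .
\]

\begin{lem}\label{lem:ext}
Let $u,v$ be solutions on $[0,T]$. If $\Pi_R\vec u(0)$ and $\Pi_R\vec v(0)$ are small in $\HH$, then
\[
 \sup_{0\le t\le T}\|\vec u(t)-\vec v(t)\|_{>R+t}+\|1_{|x|>R+t}(u-v)\|_{S(0,T)}\lec\|\Pi_R(\vec u(0)-\vec v(0))\|_\HH .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:pert}, the solutions with data $\Pi_R\vec u(0)$ and $\Pi_R\vec v(0)$ are global and small. By the same lemma, their difference is bounded in $L^\I\HH\cap S$ by a multiple of the right-hand side. They coincide with $u$ and $v$ for $|x|>R+t$.
\end{proof}

In particular, every solution on $[0,\I)$ satisfies
\begin{equation}\label{ext}
 \sup_{t\ge0}\|\vec u(t)\|_{>R+t}+\|1_{|x|>R+t}\,u\|_{S(0,\I)}\to0\qquad(R\to\I).
\end{equation}

\section{The variational structure}

The sharp Sobolev inequality of Aubin and Talenti \cite{Au,Ta} can be written as
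\begin{equation}\label{Sob}
 \|\fy\|_{2^*}^{2^*}\le G\bigl(\|\na\fy\|_2^2/G\bigr)^{2^*/2}.
\end{equation}
Bianchi and Egnell \cite{BE} proved that, for some $c_d>0$ and all $\fy\in\dot H^1$,
\begin{equation}\label{BE}
 G^{2/d}\|\fy\|_{2^*}^2\le\|\na\fy\|_2^2-c_d\,m(\fy)^2,\quad m(\fy):=\inf_{a\in\R,\,\la,\,c}\|\na(\fy-aW_{\la,c})\|_2 .
\end{equation}
With $K(\fy):=\|\na\fy\|_2^2-\|\fy\|_{2^*}^{2^*}$ we have
\begin{equation}\label{EK}
 E(\uf)=\frac12\|\fy_2\|_2^2+\frac1d\|\na\fy_1\|_2^2+\frac1{2^*}K(\fy_1).
\end{equation}

\begin{lem}\label{lem:var}
Let $\uf\in\HH$ and $\ga=\ga(\uf)$, and let $\de>0$ be sufficiently small.
\begin{enumerate}
\item If $\ga\le0$, then $K(\fy_1)\ge0$ and $\|\uf\|_\HH^2\le dE(\uf)$. If moreover $E(\uf)\ge J(W)/2$, then $\|\fy_2\|_2^2+K(\fy_1)\gec|\ga|$.
\item If $\ga\ge\de$ and $E(\uf)\le J(W)+\de^2$, then $-K(\fy_1)\ge(d\|\fy_2\|_2^2+\ga)/(d-2)$.
\item If $|\ga|\le2\de$ and $E(\uf)\le J(W)+\de^2$, then $d_W(\uf)\lec\de$.
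\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{Sob}, $K(\fy_1)\ge\|\na\fy_1\|_2^2\,[1-(1+\ga/G)^{2/(d-2)}]\ge0$, so \eqref{EK} bounds the norm. If $\|\na\fy_1\|_2^2\ge G/4$, the same inequality gives $K(\fy_1)\gec|\ga|$. Otherwise \eqref{EK} gives $\frac12\|\fy_2\|_2^2+K(\fy_1)/2^*\ge J(W)/4$, while $|\ga|\le G$.

(2) Rewrite \eqref{EK} as $-(d-2)K(\fy_1)=d\|\fy_2\|_2^2+2\ga-2d(E(\uf)-J(W))$, and take $\de\le1/(2d)$.

(3) Raising \eqref{BE} to the power $2^*/2$ gives
\[
 \|\fy_1\|_{2^*}^{2^*}\le G+\tfrac{2^*}2\ga+O(\ga^2)-c\,m(\fy_1)^2
\]
for some $c>0$. When this is inserted into the energy, the terms linear in $\ga$ cancel, and we get $\|\fy_2\|_2^2+m(\fy_1)^2\lec\de^2$. So $\|\na(\fy_1-aW_{\la,c})\|_2\lec\de$ for some $a,\la,c$. Since $|\ga|\le2\de$, this forces $|a|=1+O(\de)$.
\end{proof}

\section{The one-pass theorem}

The next theorem says that an orbit which leaves the ground states and comes back has never been far away. We allow a factor $2$ at the endpoints for use in Section \ref{s:scat}.

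\begin{thm}\label{thm:onepass}
There exist $\de_*,C_*>0$ with the following property. Let $0<\de\le\de_*$, and let $u$ be a solution on $[t_0,t_1]$ such that
\[
 E(\vec u)\le J(W)+\de^2,\qquad |\ga(t)|\ge\de\ \text{ on }[t_0,t_1],\qquad |\ga(t_0)|,\,|\ga(t_1)|\le2\de .
\]
Then $d_W(\vec u(t))\le C_*\de$ on $[t_0,t_1]$, and $\|u\|_{S(t_0,t_1)}^p\le C_*$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:var}(3), there are ground states $W^j=\pm W_{\la_j,c_j}$ with
\begin{equation}\label{ends}
 \|\vec u(t_j)-\vec W^j\|_\HH\lec\de\qquad(j=0,1).
\end{equation}
We claim that there is an absolute constant $B$ such that, for all small $\de$,
\begin{equation}\label{return}
 t_1-t_0\le B\max(\la_0,\la_1).
\end{equation}
This implies the theorem. Indeed, for the index $j$ with the larger scale we get $\|W^j\|_{S(t_0,t_1)}^p\le B\|W\|_{2p}^p$. So Lemma \ref{lem:pert} applies with $v=W^j$ and initial time $t_j$, once $\de_*$ is small.

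Suppose that \eqref{return} fails. After scaling and translating, we have a sequence of solutions as above with
\[
 [t_0,t_1]=[0,1],\qquad c_0=0,\qquad \de,\la_0,\la_1\to0 .
\]
We suppress the index, and $o(\cdot)$ refers to this sequence. Note that $E(\vec u)=J(W)+o(1)$, and that $\sg:=-\sign\ga(t)$ is constant on $[0,1]$.

\medskip\noindent{\bf Step 1}: The virial inequality. Let
\[
 V(t):=\int\chi(|x|/2)\,\dot u\,\Bigl(x\cdot\na u+\frac{d-\sg}2u\Bigr)dx .
\]
Without the cutoff, the derivatives of $\LR{\dot u|x\cdot\na u}$ and $\LR{\dot u|u}$ would be $-\frac d2\|\dot u\|_2^2+\frac{d-2}2K(u)$ and $\|\dot u\|_2^2-K(u)$. With the cutoff, the same integrations by parts give
\begin{equation}\label{virial}
 -\sg\dot V=\tfrac12\|\dot u\|_2^2+\bigl(1-\tfrac\sg2\bigr)\sg K(u)+\cR(\vec u).
\end{equation}
Here $\cR(\vec u)$ is the integral over $|x|>2$ of a quadratic form in $(\dot u,\na u,u/|x|)$ plus a multiple of $|u|^{2^*}$, all with fixed bounded coefficients.

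Applying \eqref{virial} to the static solution $W^0$ shows that $\cR(\vec W^0)=0$. Since $c_0=0$ and $\la_0\to0$, we have $\|\Pi_1\vec W^0\|_\HH=o(1)$. Hence $\|\vec W^0\|_{>2}=o(1)$, and Lemma \ref{lem:ext} with \eqref{ends} gives $\|\vec u(t)-\vec W^0\|_{>2}\lec\de$ on $[0,1]$. Therefore
\[
 |\cR(\vec u)|=|\cR(\vec u)-\cR(\vec W^0)|\lec\bigl(\|\vec u\|_{>2}+\|\vec W^0\|_{>2}\bigr)\|\vec u-\vec W^0\|_{>2}=o(\de).
\]
By Lemma \ref{lem:var}(1) and (2), the other two terms on the right of \eqref{virial} add up to $\gec\|\dot u\|_2^2+|\ga|$, for either value of $\sg$. Finally, $\|\dot u(j)\|_2\lec\de$ by \eqref{ends}. Integrating \eqref{virial} we obtain
\begin{equation}\label{key}
 \de\le\int_0^1\bigl(\|\dot u\|_2^2+|\ga|\bigr)dt\lec\de(N_0+N_1)+o(\de),
\end{equation}
where
\[
 N_j:=\bigl\||x||\na u(j)|+|u(j)|\bigr\|_{L^2(|x|<4)}\lec1 .
\]

\medskip\noindent{\bf Step 2}: The center does not move. Let $\phi(x):=\min(|x|,1)$. Since $\partial_te(\vec u)=\dv(\dot u\na u)$ and the integral in \eqref{key} is $O(\de)$,
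\[
 \Bigl|\bigl[\LR{\phi|e(\vec u)}\bigr]_{t=0}^{t=1}\Bigr|\le\int_0^1\|\dot u\|_2\,(G+|\ga|)^{1/2}dt\lec\de^{1/2}.
\]
On the other hand, $\LR{\phi|e(\vec u(j))}=J(W)\phi(c_j)+o(1)$, by \eqref{ends} and $\la_j\to0$. As $c_0=0$, it follows that $c_1\to0$.

Thus both $W^0$ and $W^1$ concentrate at the origin, so $N_0+N_1=o(1)$ by \eqref{ends}. Now \eqref{key} reads $\de=o(\de)$, which is absurd.
\end{proof}

\section{Blow-up away from the ground states}

We may assume that Lemma \ref{lem:var} holds for all $\de\le\de_*$.

\begin{prop}\label{prop:blowup}
Let $0<\de\le\de_*$. There is no solution on $[0,\I)$ with $E(\vec u)\le J(W)+\de^2$ and $\ga(t)\ge\de$ for all $t\ge0$.
\end{prop}

\begin{proof}
Suppose that $u$ is such a solution. Put $v:=\chi(|x|/(t+R))u$ and $F(t):=\|v(t)\|_2^2$. The derivatives of the cutoff of order $k=1,2$ in $(t,x)$ are $O(|x|^{-k})$ and vanish for $|x|\le t+R$. So \eqref{NLW} and \eqref{ext} give, uniformly in $t\ge0$ as $R\to\I$,
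\[
 \ddot F=2\|\dot v\|_2^2-2K(u)+o(1),\qquad\|\dot v\|_2^2=\|\dot u\|_2^2+o(1).
\]
By Lemma \ref{lem:var}(2), we can fix $R$ so large that
\[
 \ddot F\ge\frac{4(d-1)}{d-2}\|\dot v\|_2^2+\frac{\de}{d-2}\qquad(t\ge0).
\]
Hence $F>0$ and $\dot F>0$ for large $t$. Since $\dot F^2\le4F\|\dot v\|_2^2$, we also have $F\ddot F\ge\frac{d-1}{d-2}\dot F^2$. So $F^{-1/(d-2)}$ is positive, strictly decreasing and concave on a half-line, which is impossible.
\end{proof}

\section{Scattering away from the ground states}\label{s:scat}

For $E_0\in\R$ and $\de>0$, let $\Lambda(E_0,\de)\in[0,\I]$ be the supremum of $\|u\|_{S(I)}^p$ over all compact intervals $I$ and all solutions on $I$ with $E(\vec u)\le E_0$ and $\ga\le-\de$ throughout $I$. By Lemma \ref{lem:var}(1), $\Lambda(E_0,\de)=0$ for $E_0\le0$. The goal of this section is the following bound.

\begin{prop}\label{prop:scat}
$\Lambda(J(W)+\e^2,\e)<\I$ for all sufficiently small $\e>0$.
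\end{prop}

\subsection{Concentration}
Let $P_N$, $N\in2^{\mathbb Z}$, be the Littlewood--Paley projections, and let $\psi$ be the even Schwartz kernel of $P_1$. We recall the refined Sobolev inequality \cite{GMO}
\begin{equation}\label{GMO}
 \|g\|_{2^*}\lec\|\na g\|_2^{1-2/d}\Bigl(\sup_NN^{1-d/2}\|P_Ng\|_\I\Bigr)^{2/d}.
\end{equation}

\begin{lem}\label{lem:bubble}
Let $u$ be a solution on a compact interval $I$ with $E(\vec u)\le2J(W)$, $\ga\le0$ and $\|u\|_{S(I)}=1$. Then there are $t\in I$, $x\in\R^d$ and $0<\la\lec|I|$ such that
\[
 \bigl|\LR{\la^{d/2-1}u(t,x+\la\,\cdot)\,|\,\psi}\bigr|\gec1 .
\]
In particular, $\|u(t)\|_{2^*}\gec1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:var}(1) and \eqref{Str}, $\|\vec u\|_{L^\I(I;\HH)}+\|u\|_{X(I)}\lec1$. Bernstein's inequality gives $\|P_{\le N}u\|_{S(I)}\lec(N|I|)^{1/p}$, so $\|P_{>N}u\|_{S(I)}\ge1/2$ for some $N\simeq1/|I|$. Since $9/4<p$, the $S$ norm interpolates between $X$ and $L^\I_tL^{2^*}_x$. Hence $\|P_{>N}u(t)\|_{2^*}\gec1$ for some $t\in I$. By \eqref{GMO}, there is $N'\gec N$ with $\|P_{N'}u(t)\|_\I\gec(N')^{d/2-1}$. Take $\la=1/N'$.
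\end{proof}

\subsection{Decay of global solutions}
The next lemma takes the place of a rigidity theorem.

\begin{lem}\label{lem:decay}
Let $u$ be a solution on $[0,\I)$ with $E(\vec u)\le J(W)$ and $\ga(t)\le-\de$ for some $\de>0$ and all $t\ge0$. Then $\|u\|_{S(0,\I)}<\I$.
\end{lem}

\begin{proof}
It suffices to show that $\|u(t)\|_{2^*}\to0$ as $t\to\I$. Indeed, by Lemma \ref{lem:bubble}, no interval far enough in the future can then carry $S$ norm $1$.

Fix $\ka\in(0,1/4)$, to be chosen small in terms of $\de$, and an integer $n\ge1$. Put $L:=n\ka$. Throughout the proof, $o(1)$ refers to the limit $R\to\I$ with $\ka$ and $n$ fixed.

\medskip\noindent{\bf Step 1}: Self-similar variables. For $1\le t\le e^L$, let
\[
 u_R(t,x):=R^{d/2-1}u(R(t-1),Rx),\qquad v:=\chi\Bigl(\frac{|x|-t+1}{\ka}\Bigr)u_R .
\]
The cutoff differs from $1$ only where $|x|>t-1+\ka$, which is the region $|x|>t+\ka R$ in the original variables. So \eqref{ext} gives
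\begin{equation}\label{approx}
 \|\vec v-\vec u_R\|_{L^\I([1,e^L];\HH)}+\|\Box v-f(v)\|_{L^1([1,e^L];L^2)}=o(1).
\end{equation}
Write $v(t,x)=t^{1-d/2}w(\tau,y)$ with $\tau=\log t\in[0,L]$ and $y=x/t$. Then $w(\tau)$ is supported in
\begin{equation}\label{supp}
 |y|\le1-(1-2\ka)e^{-\tau}<1,
\end{equation}
and $(w,w_\tau)$ is bounded in $H^1\times L^2$ uniformly in $R$. The weight $\om:=(1-|y|^2)^{-1/2}$ is bounded on the support, and it satisfies
\begin{equation}\label{div}
 \dv(\om y)=(d-1)\om+\om^3 .
\end{equation}
The equation for $v$ becomes
\begin{equation}\label{weq}
\begin{split}
 w_{\tau\tau}&-(d-1)w_\tau-2y\cdot\na w_\tau\\
 &-\om^{-1}\dv\bigl(\om[\na w-(y\cdot\na w)y]\bigr)+\tfrac{d(d-2)}4w=f(w)+h,
\end{split}
\end{equation}
where $\|h\|_{L^1([0,L];L^2)}=o(1)$ by \eqref{approx}. Define
\begin{gather*}
 Q:=\int\Bigl[|\na w|^2-(y\cdot\na w)^2+\tfrac{d(d-2)}4w^2\Bigr]\om\,dy,\qquad Y:=\int|w|^{2^*}\om\,dy,\\
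 D:=\int w_\tau^2\,\om^3dy,\qquad\E:=\frac12\int w_\tau^2\,\om\,dy+\frac Q2-\frac Y{2^*}.
\end{gather*}
Multiplying \eqref{weq} by $\om w_\tau$ and using \eqref{div}, we get $\E'=-D+\LR{h|\om w_\tau}$. Thus
\begin{equation}\label{mono}
 \E(\tau_2)+\int_{\tau_1}^{\tau_2}D\,d\tau=\E(\tau_1)+o(1),
\end{equation}
uniformly for $0\le\tau_1\le\tau_2\le L$.

At $\tau=0$ we have $w=v$ and $w_\tau=\dot v+y\cdot\na v+\frac{d-2}2v$. The data $\vec u_R(1)$ concentrate at the origin as $R\to\I$. So $\|y\cdot\na w(0)\|_2+\|w(0)\|_2=o(1)$, and $\om$ may be replaced by $\om(0)=1$ in $\E(0)$. Hence
\begin{equation}\label{init}
 \E(0)=E(\vec u)+o(1)\le J(W)+o(1).
\end{equation}

\medskip\noindent{\bf Step 2}: The Sobolev inequality on the sphere. Use $y$ as a coordinate on the upper half of the unit sphere $\mathbb S^d$, through $y\mapsto(y,\sqrt{1-|y|^2})$. The inverse metric is $\de_{ij}-y_iy_j$, and the volume element is $\om\,dy$. So, extending $w$ by zero,
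\[
 Q=\int_{\mathbb S^d}\Bigl[|\na_{\mathbb S^d}w|^2+\tfrac{d(d-2)}4w^2\Bigr],\qquad Y=\int_{\mathbb S^d}|w|^{2^*}.
\]
Stereographic projection, with the usual conformal factor, turns these two integrals into $\|\na\fy\|_2^2$ and $\|\fy\|_{2^*}^{2^*}$ for a function $\fy\in\dot H^1(\R^d)$; see \cite[Section 3]{LP}. Therefore \eqref{Sob} gives
\begin{equation}\label{sphere}
 Y\le G\,(Q/G)^{2^*/2}.
\end{equation}
As in Lemma \ref{lem:var}(1), it follows that for every $\beta>0$ there is $c(\beta)>0$ with
\begin{equation}\label{trap}
 Q\le G\ \Longrightarrow\ Y\le Q\le d\,\E,\qquad\quad Q\le G-\beta\ \Longrightarrow\ Q-Y\ge c(\beta)Q .
\end{equation}

\medskip\noindent{\bf Step 3}: Loss of energy. We claim that for every $\beta>0$ there is $\theta(\beta)\in(0,1)$, independent of $n$ and $R$, such that
\begin{equation}\label{contr}
 Q\le G-\beta\ \text{ on }[a,a+\ka]\subset[0,L]\quad\Longrightarrow\quad\E(a+\ka)\le\theta(\beta)\,\E(a)+o(1).
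\end{equation}
Since $(1-|y|^2)(y\cdot\na w)^2\le|\na w|^2-(y\cdot\na w)^2$, we have the first of the inequalities
\begin{equation}\label{hardy}
 \int(y\cdot\na w)^2\om^{-1}dy\le Q,\qquad\int w^2\om^3dy\le4Q .
\end{equation}
The second follows from it by Cauchy--Schwarz, because \eqref{div} gives $\int w^2\om^3\le-2\int w\,(y\cdot\na w)\,\om$.

Let $Z:=\int ww_\tau\,\om\,dy$. Multiplying \eqref{weq} by $\om w$ and using \eqref{div}, we find
\[
 Z'=Y-Q+\int w_\tau\bigl[w_\tau-(d-1)w-2\om^2w-2y\cdot\na w\bigr]\om\,dy+\LR{h|\om w}.
\]
By \eqref{hardy} and $\om\ge1$, the integral is $O(D+\sqrt{DQ})$, and $|Z|\lec\sqrt{DQ}$. Multiply the identity by $\zeta^2$, where $\zeta\in C_c^\I(a,a+\ka)$ is a translate of a fixed function with $\int\zeta^2=1$. Integrating over $[a,a+\ka]$ and using \eqref{trap}, we get
\[
 c(\beta)\int\zeta^2Q\,d\tau\le C(\ka)\int_a^{a+\ka}\bigl(D+|\zeta|\sqrt{DQ}\bigr)d\tau+o(1).
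\]
Young's inequality absorbs $Q$ into the left-hand side. Since $\E\le D+Q$, it follows from \eqref{mono} that, for some $C=C(\beta,\ka)$,
\begin{align*}
 \E(a+\ka)&\le\int\zeta^2(D+Q)\,d\tau+o(1)\le C\int_a^{a+\ka}D\,d\tau+o(1)\\
 &=C\bigl[\E(a)-\E(a+\ka)\bigr]+o(1).
\end{align*}
This is \eqref{contr} with $\theta=C/(1+C)$.

\medskip\noindent{\bf Step 4}: Iteration. For $0\le\tau\le\ka$, \eqref{supp} confines $w$ to $|y|\le3\ka$. By Poincar\'e's inequality and \eqref{approx},
\[
 Q\le(1+O(\ka^2))\|\na w\|_2^2\le(1+O(\ka^2))(G-\de)+o(1).
\]
We now fix $\ka$, depending only on $\de$, so that $Q\le G-\de/2$ on $[0,\ka]$ for large $R$. Put $\theta_0:=\theta(\de/2)$. Then \eqref{init}, \eqref{contr} and \eqref{mono} give
\[
 \E\le\theta_0J(W)+o(1)\quad\text{on }[\ka,L].
\]
By \eqref{trap}, at any time in $[\ka,L]$ the bound $Q\le G$ improves to $Q\le\theta_0G+o(1)$. Since $Q$ is continuous, we conclude that for large $R$
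\[
 Q\le G-\beta\ \text{ on }[0,L],\qquad\beta:=\tfrac12\min\bigl(\de,(1-\theta_0)G\bigr).
\]
So \eqref{contr} applies $n$ times. Together with \eqref{approx}, \eqref{init} and \eqref{trap}, this yields
\[
 \|u(R(e^L-1))\|_{2^*}^{2^*}\le Y(L)+o(1)\le d\,\E(L)+o(1)\le\theta(\beta)^nG+o(1).
\]
Letting $R\to\I$, we obtain $\limsup_{t\to\I}\|u(t)\|_{2^*}^{2^*}\le\theta(\beta)^nG$. Since $n$ is arbitrary and $\theta(\beta)$ does not depend on it, the proof is complete.
\end{proof}

\subsection{The uniform bound}

\begin{proof}[Proof of Proposition \ref{prop:scat}]
Fix an absolute constant $\de_1\in(0,\de_*]$ so small that any $g\in\dot H^1$ for which $|\LR{g|\psi}|$ obeys the lower bound of Lemma \ref{lem:bubble} has $\|\na g\|_2^2\ge2\de_1$.

\medskip\noindent{\bf Part I}: Induction on the energy. We show that
\begin{equation}\label{Estar}
 E_*:=\sup\{E_0\mid\Lambda(E_0,\de_1)<\I\}>J(W).
\end{equation}
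Suppose instead that $0\le E_*\le J(W)$. Then there are solutions $u_n$ on compact intervals with
\[
 E(\vec u_n)\le E_*+1/n,\qquad\ga(\vec u_n(t))\le-\de_1,\qquad\|u_n\|_S^p=2n+1 .
\]
Divide the interval of $u_n$ into $2n+1$ consecutive pieces of $S$ norm $1$, and select a shortest one. Reversing time if necessary, we may assume that at least $n$ pieces lie to its right. Apply Lemma \ref{lem:bubble} to the selected piece, and use the symmetries to make $(t,x,\la)=(0,0,1)$. All pieces now have length $\gec1$. So $u_n$ is defined on $[0,T_n]$ with $T_n\to\I$, and
\begin{equation}\label{un}
 \|u_n\|_{S(0,T_n)}^p\ge n,\qquad\|u_n\|_{S(0,T)}^p\lec1+T\quad(T\le T_n),\qquad|\LR{u_n(0)|\psi}|\gec1 .
\end{equation}

The sequence $\vec u_n$ is bounded in $L^\I_t\HH$, and $\partial_t\vec u_n$ is bounded in $L^\I_t(L^2\times\dot H^{-1})$. Along a subsequence, therefore, $\vec u_n(t)\rightharpoonup\vec U(t)$ weakly in $\HH$ for every $t\ge0$, with $\vec U$ weakly continuous. By Rellich's theorem, $\Box U=f(U)$ in the sense of distributions. By \eqref{un} and Fatou's lemma, $f(U)\in L^1([0,T];L^2)$ for all $T$. Uniqueness for the linear wave equation now shows that $U$ is a solution on $[0,\I)$. It satisfies $\ga(\vec U(t))\le-\de_1$ and $\|\na U(0)\|_2^2\ge2\de_1$. Hence $E(\vec U)\ge2\de_1/d$ by Lemma \ref{lem:var}(1).

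Fix $T\ge0$, and let $v_n$ be the maximal solution with $\vec v_n(T)=\vec u_n(T)-\vec U(T)$. By weak convergence and the Brezis--Lieb lemma \cite{BL}, as $n\to\I$,
\begin{gather*}
 \|\na v_n(T)\|_2^2=\|\na u_n(T)\|_2^2-\|\na U(T)\|_2^2+o(1),\\
 E(\vec v_n)=E(\vec u_n)-E(\vec U)+o(1).
\end{gather*}
Thus, for large $n$, we have $\ga(\vec v_n(T))<0$ and $0\le E(\vec v_n)\le E_*-\de_1/d$. This has two consequences.

First, $E(\vec U)\le E_*\le J(W)$, so $\|U\|_{S(0,\I)}<\I$ by Lemma \ref{lem:decay}.

Second, as long as $\ga(\vec v_n(t))\le0$, Lemma \ref{lem:var}(1) gives $\|\na v_n(t)\|_2^2\le G-\de_1$. By continuity this bound holds on all of $I(v_n)$. Hence $v_n$ is global, and
\[
 \|v_n\|_{S(\R)}^p\le A^p:=\Lambda(E_*-\de_1/d,\de_1)<\I .
\]
The number $A$ does not depend on $T$.

By \eqref{Str}, the free wave $z$ with $\vec z(T)=\vec U(T)$ satisfies
\[
 \|z\|_{S(T,\I)}\lec\|U\|_{S(T,\I)}+\|U\|_{S(T,\I)}^p\to0\qquad(T\to\I).
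\]
Choose $T$ so large that Lemma \ref{lem:pert} applies to $u_n$ and $v_n$ on $[T,T_n]$ for all large $n$. Then $\|u_n\|_{S(T,T_n)}$ is bounded in $n$, which contradicts \eqref{un}. This proves \eqref{Estar}.

\medskip\noindent{\bf Part II}: From $\de_1$ down to $\e$. Let $\e\le\de_1$ satisfy $J(W)+\e^2<E_*$, and abbreviate $\Lambda(\de):=\Lambda(J(W)+\e^2,\de)$. By Part I, $\Lambda(\de)<\I$ for $\de\ge\de_1$. We claim that
\[
 \Lambda(\de)\le C_*+2\Lambda(2\de)\qquad(\e\le\de\le\de_1).
\]
Take a solution on $I$ as in the definition of $\Lambda(\de)$. If $\ga\le-2\de$ on all of $I$, there is nothing to prove. Otherwise, let $t_0$ and $t_1$ be the first and last times in $I$ at which $\ga\ge-2\de$. Theorem \ref{thm:onepass} applies on $[t_0,t_1]$. The rest of $I$ consists of at most two intervals, on which $\ga\le-2\de$. This proves the claim, and finitely many applications of it give $\Lambda(\e)<\I$.
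\end{proof}

\section{Proof of the main theorem}

Let $\e>0$ be small. Define $\B$ to be the set of data in $\HH^\e$ whose solution satisfies $|\ga(t)|<\e$ at some time $t\le0$ and also at some time $t\ge0$. This set contains $\pm\Sm_0$, and it is open by continuous dependence. On $\HH^\e\setminus\B$ we have $|\ga|\ge\e$, so $\Sg:=-\sign\ga$ is continuous there.

Let $\vec u(0)\in\B$. If $|\ga(0)|<\e$, then $d_W(\vec u(0))\lec\e$ by Lemma \ref{lem:var}(3). Otherwise, the component of $\{t\mid|\ga(t)|\ge\e\}$ containing $0$ is a compact interval, with $|\ga|=\e$ at its endpoints. Then Theorem \ref{thm:onepass} with $\de=\e$ gives the same bound. Hence there are absolute constants $C$ and $C_1$ such that
\begin{equation}\label{thin}
 d_W\le C\e\quad\text{and}\quad|\ga|\le C_1\e\qquad\text{on }\B .
\end{equation}

\subsection{The behavior outside $\B$}
Let $u$ be a maximal solution in $\HH^\e$. By construction, $I_0(u)$ is the convex hull of $\{t\mid|\ga(t)|<\e\}$. Its complement in $I(u)$ has at most two components. Each of them extends to an endpoint of $I(u)$, or to both if $I_0(u)$ is empty, and $\Sg$ is constant on each.

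A component with $\Sg=-1$ contains no half-line, by Proposition \ref{prop:blowup} and time reversal. So it is finite. On a component with $\Sg=+1$, Proposition \ref{prop:scat} bounds $\|u\|_S^p$ by $\Lambda(J(W)+\e^2,\e)$. So every endpoint of $I(u)$ that it reaches is infinite, and $u$ scatters there. This proves (1) and one direction of (2).

Conversely, if $u$ scatters as $t\to\pm\I$, then $\|u(t)\|_{2^*}\to0$. By \eqref{thin}, $\vec u(t)$ is eventually outside $\B$. Since $I_-(u)$ is bounded, these times belong to $I_+(u)$. This completes (2).

Finally, $q=p+2^*/2$, so $\|u\|_q^q\le\|u\|_{2p}^p\|u\|_{2^*}^{2^*/2}$. Since $\|u\|_{2^*}\lec1$ on $I_+(u)$, the bound on the $S$ norm gives (3).

\subsection{The four open sets}
The operator $-\Delta-pW^{p-1}$ has essential spectrum $[0,\I)$. Its quadratic form is continuous on $\dot H^1$ and takes the value $(1-p)G<0$ at $W$. So it has a lowest eigenvalue $-k^2<0$, with an eigenfunction $0<\rho\in H^2\subset L^{2p}$. Let $\ell(t)$ be one of the four functions $\pm\cosh kt$, $\pm\sinh kt$. Put
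\[
 v(t):=W+c_1\e\,\ell(t)\rho,
\]
and let $u$ be the solution with $\vec u(0)=\vec v(0)$. Since $(W,0)$ is a critical point of $E$, a small absolute constant $c_1>0$ ensures that
\begin{equation}\label{open1}
 E(\vec u)<J(W)+\e^2,\qquad|\ga(0)|<\e .
\end{equation}

Fix $T>0$, independent of $\e$, with $c_1\sinh(kT)\LR{W^p|\rho}\ge C_1$. The function $v-W$ solves the linearized equation, and $p\ge2$. Hence $\Box v-f(v)=O(\e^2)$ in $L^1([-T,T];L^2)$. By Lemma \ref{lem:pert}, $u$ exists on $[-T,T]$ for small $\e$, and
\[
 \ga(\pm T)=2c_1\e\,\ell(\pm T)\LR{W^p|\rho}+O(\e^2).
\]
For small $\e$ we therefore have
\begin{equation}\label{open2}
 |\ga(\pm T)|>C_1\e,\qquad\sign\ga(\pm T)=\sign\ell(\pm T).
\end{equation}

The conditions \eqref{open1} and \eqref{open2} persist under small perturbations of the data in $\HH$. By \eqref{thin}, they imply that the interval $I_0(u)$ contains $0$ but neither $T$ nor $-T$. So $\Sg(\vec u(t))=-\sign\ell(\pm T)$ for all $t\in I(u)$ with $\pm t\ge T$. The four choices of $\ell$ give all four pairs of signs. This proves (4), and with it Theorem \ref{thm:main}. \qed

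\end{document}
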